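\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{question}{Question}
\newcommand{\qbin}[2]{\binom{#1}{#2}_{\!q}}

\begin{document}
\title{Mapping inhomogeneous TASEP back in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petrov and Saenz found a Markov process which sends the distributions of TASEP with equal particle speeds to earlier times. We construct such a process for TASEP and $q$-TASEP with an arbitrary nondecreasing sequence of speeds. Its jumps are avalanches involving many particles. Among one-sided maps, in which particles move left and only look behind themselves, this process is unique and the condition on the speeds is necessary.

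More generally, we find all pairs of speed sequences whose $q$-TASEPs are intertwined by a one-sided Markov map. For permutations of distinct speeds the answer is the middle order, which lies between the weak and the Bruhat orders. We also show that the result fails for general speeds even if all Markov maps are allowed, and that no left-moving backwards process satisfies the intertwining relation for ASEP with a positive left jump rate.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{TASEP and $q$-TASEP}

We consider particles $x_1>x_2>\ldots$ on $\mathbb Z$ with $x_i=-i$ for all large $i$. We encode them by the partition $\lambda$ with parts $\lambda_i=x_i+i$. The step configuration is the empty partition $\varnothing$. Write $|\lambda|$ for the size of $\lambda$, $\ell(\lambda)$ for its length, and $g_i=\lambda_i-\lambda_{i+1}$ for the number of holes behind particle $i$.

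Fix $q\in[0,1)$ and positive \emph{speeds} $a=(a_1,a_2,\ldots)$. In the $q$-TASEP \cite{BC14}, particle $i$ jumps one step to the right at rate
\[
\rho_i^a(\lambda)=a_i\bigl(1-q^{\lambda_{i-1}-\lambda_i}\bigr),\qquad \lambda_0=+\infty,\quad 0^0=1 .
\]
The case $q=0$ is TASEP \cite{Spi70}. Let $A^a$ be the generator, $\mathbf T^a_t$ the semigroup, and $\mu_t^a=\delta_\varnothing\mathbf T_t^a$. Whenever semigroups appear we assume that $\sum_i a_i^{-1}=\infty$. This rules out explosion, because $\lambda_1$ is a Poisson process and $\ell(\lambda)$ grows at rate at most $a_{\ell(\lambda)+1}$. A \emph{Markov map} is a stochastic matrix indexed by partitions. It acts on measures from the right.

For $q=0$ and $a_i\equiv1$, Petrov and Saenz \cite{PS22} proved that $\mu_t\mathbf L_\tau=\mu_{e^{-\tau}t}$, where $\mathbf L_\tau$ is their backwards Hammersley-type process. Petrov \cite{Pet21} extended this to all $q$. In \cite{PS24} it was upgraded to the relation $\mathbf T_t\mathbf L_\tau=\mathbf L_\tau\mathbf T_{e^{-\tau}t}$, which covers all initial partitions. These continuous-time results require equal speeds. For unequal speeds the same papers provide discrete maps. One of them exchanges two neighboring speeds $a_n\ge a_{n+1}$, and an infinite product of such exchanges removes the first speed. See \cite[\S8.2]{Pet26} for a recent survey. For $q=0$, the underlying symmetry in the speeds also appears as the interchangeability of exponential queues \cite{Web79}.

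\subsection{The backwards dynamics}

For $0\le k\le g$ set
\[
\varphi_\alpha(k\mid g)=\alpha^k(\alpha;q)_{g-k}\qbin gk,\qquad (\alpha;q)_n=\prod_{i=0}^{n-1}(1-\alpha q^i),
\]
and let $\varphi_\alpha(k\mid g)=0$ for other $k$. For $\alpha\in[0,1]$ this is a probability distribution in $k$, a special case of the $q$-Hahn weights \cite{Pov13}. For $q=0$ it is the geometric distribution truncated at $g$.

\begin{definition}\label{def:L}
Let $a_1\le a_2\le\ldots$. The process $\mathbf L^a_\tau$ evolves as follows. For every pair $m\le n$ and every $1\le j\le g_n$, particle $n$ jumps $j$ steps to the left at rate $(q;q)_{j-1}\qbin{g_n}{j}$. The jump starts an instantaneous avalanche through the particles $i=n-1,\ldots,m$. If particle $i+1$ has just moved by $j'$, we sample
\[
l\sim\varphi_{a_m/a_{i+1}}(\cdot\mid j'),\qquad\text{and then}\qquad k\sim\varphi_{q^{j'-l}}(\cdot\mid g_i),
\]
where $g_i$ is the gap before the avalanche. Particle $i$ is then placed so that it has $l+k$ holes behind it.
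\end{definition}

Particles never move right, so only finitely many states are accessible from any $\lambda$. If $l=j'$, then $k=g_i$ and the avalanche stops.

For TASEP the rule reads as follows. For each $m\le n$, particle $n$ jumps into each hole of the gap behind it at rate $1$. Each following particle $i\ge m$ draws a variable $G$ with $\mathrm{Prob}(G\ge l)=(a_m/a_{i+1})^l$. If $G<j'$, it lands $G+1$ sites to the right of particle $i+1$. Otherwise the avalanche stops.

With equal speeds there are no avalanches, and we get the processes of \cite{PS22,Pet21}.

\subsection{Main result}

\begin{definition}\label{def:onesided}
A real matrix $K(\lambda,\nu)$ with unit row sums is \emph{left-moving} if $K(\lambda,\nu)=0$ unless $\nu\subseteq\lambda$. It is \emph{one-sided} if, in addition, for every $m$ the marginal of $K(\lambda,\cdot)$ on $(\nu_m,\nu_{m+1},\ldots)$ depends only on $(\lambda_m,\lambda_{m+1},\ldots)$.
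\end{definition}

The maps recalled above from \cite{PS22,Pet21,PS24} are all one-sided.

\begin{maintheorem}\label{thm:main}
Let $0\le q<1$. If $a_1\le a_2\le\ldots$, then for all $t,\tau\ge0$
\begin{equation}\label{eq:main}
\mathbf T^a_t\,\mathbf L^a_\tau=\mathbf L^a_\tau\,\mathbf T^a_{e^{-\tau}t},
\qquad\text{and in particular}\qquad
\mu^a_t\,\mathbf L^a_\tau=\mu^a_{e^{-\tau}t}.
\end{equation}
No other one-sided Markov map satisfies the first identity for all $t$. If $a$ is not nondecreasing and $\tau>0$ is small enough, then no one-sided Markov map satisfies it for all $t$.
\end{maintheorem}

\subsection{Changing the speeds}

Since $\mathbf T^a_{ct}=\mathbf T^{ca}_t$, going back in time is a special way of changing the speeds. We can describe all possible changes. For $x>0$ and $k\ge1$, let
\[
I_a(x,k)=\#\{\text{entries of $a$ which are less than $x$ and precede the $k$-th occurrence of $x$}\}.
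\]
If $x$ occurs fewer than $k$ times, we count all entries less than $x$, so the value may be infinite. We write $a\succcurlyeq b$ if
\begin{equation}\label{eq:order}
I_a(x,k)\le I_b(x,k)\quad\text{whenever $x$ occurs at least $k$ times in $b$.}
\end{equation}
In words, no speed may end up with fewer slower speeds in front of it.

\begin{maintheorem}\label{thm:order}
Let $0\le q<1$. A one-sided Markov map $K$ with $\mathbf T^a_tK=K\mathbf T^b_t$ for all $t$ exists if and only if $a\succcurlyeq b$. When it exists, it is unique.
\end{maintheorem}

Here are three special cases.
\begin{itemize}
\item Let $a_1,\ldots,a_n$ be distinct, and let $b$ be obtained by permuting them. Then \eqref{eq:order} compares the inversion sequences coordinatewise. This is the \emph{middle order} of \cite{BFT24}. Products of the known Markov exchanges give only the weak order.
\item Any speeds can be mapped back in time by any factor $c\le\inf_i a_i/\sup_i a_i$.
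\item For $a_i=r^{i-1}$ with $0<r<1$, the possible factors are exactly $1,r,r^2,\ldots$. So the discrete map of \cite{PS22} for geometric speeds has no one-sided continuous-time interpolation.
\end{itemize}

\subsection{Obstructions}

One may hope to handle all speeds by allowing arbitrary Markov maps. One may also hope to handle ASEP, which is one of the directions proposed in \cite{PS22}. The next result limits both hopes. By ASEP we mean the exclusion process with right jump rate $1$ and left jump rate $\gamma>0$. Its semigroup is denoted by $\mathbf T_t$, and $\mu_t=\delta_\varnothing\mathbf T_t$.

\begin{maintheorem}\label{thm:nogo}
Let $0<c<1$.
\begin{enumerate}
\item For the $q$-TASEP with $a=(1,S,1,1,\ldots)$ and $S$ large enough, no Markov map $K$ satisfies $\mu^a_tK=\mu^a_{ct}$ for all $t$.
\item For ASEP with $\gamma>1/5$ and $c$ close enough to $1$, no Markov map $K$ satisfies $\mu_tK=\mu_{ct}$ for all $t$.
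\item For ASEP with any $\gamma>0$ and $c$ close enough to $1$, no left-moving Markov map $K$ satisfies $\mathbf T_tK=K\mathbf T_{ct}$ for all $t$.
\end{enumerate}
\end{maintheorem}

We do not know whether part (2) holds for $0<\gamma\le1/5$.

\subsection{Idea of proof}

We use the exchanges of \cite{PS22,Pet21,PS24} also in the forbidden direction, where they have negative entries. Their products give a signed intertwiner $K_{a,b}$ for every pair $a,b$. We show that it is the only one-sided intertwiner, so it remains to decide when $K_{a,b}\ge0$.

The key cancellation is this. Move a speed $x$ far back by signed exchanges, and then move a smaller speed $y$ to its former place. The product is nonnegative as soon as all speeds in between are at least $y$. These long exchanges generate the relation $\succcurlyeq$, and their limit $y\to x$ is the avalanche. When $a\not\succcurlyeq b$, we find a negative entry in a row indexed by a large rectangle.

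\subsection{Toy example. Two particles}

Take $q=0$, $a_1=1$ and $a_2=s\ge1$. Under $\mathbf L^a_\tau$, the partition $(1,1)$ goes to $(1)$ at rate $1+1/s$ and to $\varnothing$ at rate $1-1/s$. The second transition is an avalanche. It disappears at $s=1$, and its rate would be negative for $s<1$.

\subsection*{Outline}

Section \ref{sec:maps} introduces the exchanges, and Section \ref{sec:int} constructs and characterizes $K_{a,b}$. Theorems \ref{thm:order}, \ref{thm:main} and \ref{thm:nogo} are proved in Sections \ref{sec:pos}, \ref{sec:limit} and \ref{sec:nogo}, respectively. Section \ref{sec:open} lists open questions.

\section{Markov maps}\label{sec:maps}

This section defines the exchanges of speeds. We use the words ``sample'' and ``move'' for signed weights as well.

\subsection{The weights}

The following facts are standard.

\begin{lemma}
For all $\alpha,\beta$ we have
\begin{align}
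\varphi_\alpha(k\mid g+1)&=(1-\alpha q^{g-k})\varphi_\alpha(k\mid g)+\alpha q^{g-k+1}\varphi_\alpha(k-1\mid g)\label{eq:rec1}\\
&=(q^k-\alpha q^g)\varphi_\alpha(k\mid g)+\alpha\varphi_\alpha(k-1\mid g),\label{eq:rec2}\\
\varphi_\alpha(u\mid j+g)&=\textstyle\sum_l\varphi_\alpha(l\mid j)\,\varphi_{\alpha q^{j-l}}(u-l\mid g),\label{eq:split}\\
\varphi_{\alpha\beta}(k\mid g)&=\textstyle\sum_h\varphi_\alpha(h\mid g)\,\varphi_\beta(k\mid h),\label{eq:comp}\\
\textstyle\sum_k\varphi_\alpha(k\mid g)&=1,\qquad \textstyle\sum_kq^k\varphi_\alpha(k\mid g)=1-\alpha+\alpha q^g.\label{eq:mom}
\end{align}
If $\alpha\in[0,1]$, then
\begin{equation}\label{eq:bound}
0\le\varphi_\alpha(k\mid g)\le\alpha^k/(q;q)_\infty .
\end{equation}
\end{lemma}

\begin{proof}
The two $q$-Pascal rules give \eqref{eq:rec1} and \eqref{eq:rec2}. By \eqref{eq:rec1}, $\varphi_\alpha(k\mid g)$ is the total weight of binary words of length $g$ with $k$ ones. Here a letter preceded by $f$ zeros has weight $\alpha q^f$ if it is a one, and $1-\alpha q^f$ if it is a zero. This gives the first part of \eqref{eq:mom}, and cutting a word after $j$ letters gives \eqref{eq:split}. Summing \eqref{eq:rec2} over $k$ gives the second part of \eqref{eq:mom}.

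Identity \eqref{eq:comp} reduces to the $q$-Vandermonde identity $(\alpha\beta;q)_n=\sum_i\qbin ni\alpha^i(\beta;q)_i(\alpha;q)_{n-i}$ with $n=g-k$. Finally, \eqref{eq:bound} holds because $\qbin gk\le1/(q;q)_\infty$.
\end{proof}

\subsection{Neighboring speeds}

Let $P_n(\alpha)$ be the matrix which replaces $\lambda_n$ by $\lambda_{n+1}+k$ with weight $\varphi_\alpha(k\mid g_n)$ and keeps the other parts. It is one-sided, and it fixes $\lambda$ if $g_n=0$. Products of one-sided matrices are one-sided.

For $a_n\ge a_{n+1}$ the next lemma is due to \cite{PS24}, following \cite{PS22,Pet21} for step initial data. We include a direct proof which ignores signs.

\begin{lemma}\label{lem:swap}
Let $b$ be obtained from $a$ by exchanging $a_n$ and $a_{n+1}$, and let $\alpha=a_{n+1}/a_n$. Then $A^aP_n(\alpha)=P_n(\alpha)A^b$.
\end{lemma}

\begin{proof}
The entries are polynomials in $q$, so we may assume $q>0$. The parts of the generators which move particles other than $n$ and $n+1$ commute with $P_n(\alpha)$. For the remaining parts, divide by $a_n$, write $g=g_n$ and $\varphi=\varphi_\alpha$, and compare the entries with $\nu_n=\lambda_{n+1}+k$.

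If $\nu_{n+1}=\lambda_{n+1}+1$, we need $\alpha(1-q^g)\varphi(k-1\mid g-1)=(1-q^k)\varphi(k\mid g)$. This follows from the definition of $\varphi$. If $\nu_{n+1}=\lambda_{n+1}$, then with $w=q^{\lambda_{n-1}-\lambda_{n+1}}$ we need
\begin{multline*}
(1-wq^{-g})\bigl[\varphi(k\mid g+1)-\varphi(k\mid g)\bigr]-\alpha(1-q^g)\varphi(k\mid g)\\
=\alpha(1-wq^{1-k})\varphi(k-1\mid g)-\bigl[\alpha(1-wq^{-k})+1-q^k\bigr]\varphi(k\mid g).
\end{multline*}
The terms containing $w$ agree by \eqref{eq:rec1}, and the other terms agree by \eqref{eq:rec2}.
\end{proof}

\subsection{Distant speeds}

Let $m<N$, $x=a_m$ and $y=a_N$. We exchange these two speeds by first moving $x$ to position $N$, and then moving $y$ from position $N-1$ to position $m$. The corresponding matrix is
\begin{equation}\label{eq:long}
P_m(a_{m+1}/x)\cdots P_{N-1}(a_N/x)\cdot P_{N-2}(y/a_{N-1})\cdots P_m(y/a_{m+1}).
\end{equation}

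\begin{proposition}\label{prop:long}
The matrix \eqref{eq:long} moves only the particles $m,\ldots,N-1$, and it acts as follows. For $i=N-1,\ldots,m$, let $j_{i+1}=\lambda_{i+1}-\nu_{i+1}$, so that $j_N=0$. Sample
\begin{equation}\label{eq:rule}
l_i\sim\varphi_{y/a_{i+1}}(\cdot\mid j_{i+1}),\qquad k_i\sim\varphi_{q^{j_{i+1}-l_i}\,y/x}(\cdot\mid g_i),
\end{equation}
and set $\nu_i=\nu_{i+1}+l_i+k_i$. In particular, \eqref{eq:long} is a Markov map if $y\le a_i$ for all $m\le i<N$.
\end{proposition}

\begin{proof}
For $i=N-1$ the rule describes $P_{N-1}(y/x)$. Let $i<N-1$. The first pass reaches particle $i$ before particle $i+1$ has moved, so it puts $\lambda_i$ at $\lambda_{i+1}+h$ with weight $\varphi_{a_{i+1}/x}(h\mid g_i)$. The second pass reaches particle $i$ when particle $i+1$ is at its final position. At that moment the gap equals $j_{i+1}+h$. Hence the weight of a final gap $u$ is
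\begin{align*}
\sum_h\varphi_{a_{i+1}/x}(h\mid g_i)\,\varphi_{y/a_{i+1}}(u\mid j_{i+1}+h)
=\sum_l\varphi_{y/a_{i+1}}(l\mid j_{i+1})\,\varphi_{q^{j_{i+1}-l}\,y/x}(u-l\mid g_i),
\end{align*}
where we used \eqref{eq:split} and then \eqref{eq:comp}.
\end{proof}

\section{One-sided intertwiners}\label{sec:int}

Here $a$ and $b$ are arbitrary positive sequences. An \emph{intertwiner} from $a$ to $b$ is a one-sided real matrix $K$ such that $A^aK=KA^b$. All these matrices have finitely many nonzero entries in each row, so their products are defined and associative.

\begin{lemma}\label{lem:gen}
A one-sided Markov map $K$ satisfies $\mathbf T^a_tK=K\mathbf T^b_t$ for all $t$ if and only if it is an intertwiner from $a$ to $b$.
\end{lemma}

\begin{proof}
In one direction, differentiate at $t=0$. In the other, let $f$ be bounded. Then $v(t)=K\mathbf T^b_tf$ is a bounded solution of $\dot v=A^av$ with $v(0)=Kf$. For a non-explosive chain, the only such solution is $\mathbf T^a_tKf$.
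\end{proof}

\subsection{Uniqueness}

\begin{proposition}\label{prop:unique}
There is at most one intertwiner from $a$ to $b$.
\end{proposition}

\begin{proof}
Suppose that the difference $E$ of two intertwiners is nonzero. Let $d\ge0$ be the least value of $|\lambda|-|\nu|$ on the support of $E$. Let $D\ne0$ be the part of $E$ on which $|\lambda|-|\nu|=d$. Write $e_i$ for a box in row $i$. The entries of $A^aE=EA^b$ with $|\lambda|-|\nu|=d-1$ give
\begin{equation}\label{eq:R}
\sum_i\rho^a_i(\lambda)\,D(\lambda+e_i,\nu)=\sum_iD(\lambda,\nu-e_i)\,\rho^b_i(\nu-e_i).
\end{equation}
For other pairs $(\lambda,\nu)$ this identity is trivial. Terms which do not involve partitions are omitted, and all remaining coefficients $\rho$ are positive.

\smallskip
\emph{Step 1. If $\nu_1=\nu_m$ and $\lambda_1>\lambda_m$, then $D(\lambda,\nu)=0$.}
We may assume that $|\lambda|-|\nu|=d$. Sum $E(\lambda,\kappa)$ over all $\kappa$ with $\kappa_i=\nu_i$ for $i\ge m$. Every such $\kappa$ contains $\nu$, so the sum equals $D(\lambda,\nu)$ by the minimality of $d$. By one-sidedness, the sum does not change when we lower $\lambda_1,\ldots,\lambda_{m-1}$ to $\lambda_m$. This decreases $|\lambda|$, and then all terms vanish.

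\smallskip
\emph{Step 2. We have $\lambda_1=\nu_1$ on the support of $D$.}
Let $j\le d$ be the largest value of $\lambda_1-\nu_1$ on the support. Suppose that $j\ge1$, and that it is attained with $\lambda_1=M$ and $\nu_1=M'=M-j$. For the rest of this step, $\nu$ runs over partitions with first row $M'$. Call $\nu$ \emph{null} if $D(\lambda,\nu)=0$ whenever $\lambda_1=M$. We reach a contradiction by showing that every $\nu$ is null. Let $\nu'_p$ be the height of column $p$, with $\nu'_0=+\infty$.

If $\nu'_{M'}\ge d+1$, then $\nu$ is null. Indeed, $D(\lambda,\nu)\ne0$ would give $\lambda_{d+1}=M$ by Step 1, and hence $|\lambda|-|\nu|\ge(d+1)j>d$.

Now let $0\le p<M'$, and assume that all $\nu$ with $\nu'_{p+1}\ge H$ are null. We show by induction on $s=0,\ldots,H$ that $\nu$ is null whenever
\[
\nu'_{p+1}\ge H-s\qquad\text{and}\qquad\nu'_p\ge H+s .
\]
For $s\ge1$ it suffices to treat $\nu'_{p+1}=H-s$. Add a box to column $p+1$. It lies in some row $h\ge2$, and we get a partition $\kappa=\nu+e_h$. By the case $s-1$, the partition $\kappa$ is null, and so are all $\kappa-e_i$ with $i\ne1,h$. Apply \eqref{eq:R} to $(\lambda,\kappa)$ with $\lambda_1=M$. The two terms with $i=1$ vanish by the maximality of $j$. The only term left is a positive multiple of $D(\lambda,\nu)$, so $\nu$ is null.

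Taking $s=H$, we see that all $\nu$ with $\nu'_p\ge2H$ are null. Descending from $p=M'$ to $p=0$ shows that every $\nu$ is null.

\smallskip
\emph{Step 3.}
To a nonempty partition $\kappa$ assign the pair $(M,h)$, where $M=\kappa_1$ and $h$ is the number of rows of length $M$. The row $D(\varnothing,\cdot)$ vanishes because $E$ is supported on $\nu\subseteq\lambda$ and has zero row sums. Choose $D(\kappa,\nu)\ne0$ with $(M,h)$ lexicographically least. By Step 2, $\nu_1=M$.

Apply \eqref{eq:R} to $(\kappa-e_h,\nu)$. The right side, and the terms with $i>h$ on the left, vanish by minimality. The terms with $1<i<h$ are absent. If $h>1$, the term with $i=1$ vanishes by Step 2. Hence $D(\kappa,\nu)=0$, a contradiction.
\end{proof}

\subsection{Existence}

\begin{proposition}\label{prop:exist}
For all $a,b$ there is an intertwiner $K_{a,b}$. It has the following properties.
\begin{enumerate}
\item[(a)] $K_{a,b}K_{b,b'}=K_{a,b'}$, and $K_{ca,cb}=K_{a,b}$ for $c>0$.
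\item[(b)] If $\ell(\lambda)\le n$, then the row $K_{a,b}(\lambda,\cdot)$ depends only on the first $n$ entries of $a$ and $b$.
\item[(c)] If $a_1=b_1$, then $K_{a,b}$ keeps $\lambda_1$ and acts on $(\lambda_2,\lambda_3,\ldots)$ as $K_{(a_2,a_3,\ldots),(b_2,b_3,\ldots)}$.
\item[(d)] If $b$ is obtained by permuting $a_1,\ldots,a_n$, then $K_{a,b}$ does not move the particles $n,n+1,\ldots$, and it fixes the rectangles $(M^n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathbf a$ and $\mathbf b$ be finite lists which are rearrangements of each other. Pass from $\mathbf a$ to $\mathbf b$ by exchanges of neighbors, and let $Q(\mathbf a,\mathbf b)$ be the product of the corresponding matrices from Lemma \ref{lem:swap}. It is an intertwiner for any common infinite continuation of the two lists. By Proposition \ref{prop:unique}, it does not depend on the chosen exchanges.

We claim that its rows with $\ell(\lambda)\le n$ depend only on the first $n$ entries of $\mathbf a$ and $\mathbf b$. Let $(\tilde{\mathbf a},\tilde{\mathbf b})$ be another pair with the same first $n$ entries. Append the entries of $\tilde{\mathbf a}$ beyond position $n$ to both $\mathbf a$ and $\mathbf b$. Append the original entries of $\mathbf a$ beyond position $n$ to both $\tilde{\mathbf a}$ and $\tilde{\mathbf b}$. This changes neither matrix $Q$, and now all four lists are rearrangements of one another. Thus
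\[
Q(\tilde{\mathbf a},\tilde{\mathbf b})=Q(\tilde{\mathbf a},\mathbf a)\,Q(\mathbf a,\mathbf b)\,Q(\mathbf b,\tilde{\mathbf b}).
\]
The outer factors are products of matrices $P_i$ with $i>n$, and these fix all partitions of length at most $n$. The claim follows.

For $\ell(\lambda)\le n$, define $K_{a,b}(\lambda,\cdot)$ as the row of $Q(\mathbf a,\mathbf b)$ with $\mathbf a=(a_1,\ldots,a_n,b_1,\ldots,b_n)$ and $\mathbf b=(b_1,\ldots,b_n,a_1,\ldots,a_n)$. By the claim, this does not depend on $n$. The resulting matrix is one-sided and satisfies (b). Taking $n>\ell(\lambda)$ verifies row $\lambda$ of the identity $A^aK_{a,b}=K_{a,b}A^b$.

Property (a) follows from uniqueness. In (c) we can use only matrices $P_i$ with $i\ge2$, and in (d) only those with $i<n$.
\end{proof}

\begin{corollary}\label{cor:lower}
Let $b$ be obtained from $a$ by replacing $a_m=x$ with $y$, and let $n\ge m$. On partitions of length at most $n$, the matrix $K_{a,b}$ acts by the rule \eqref{eq:rule} with $N=n+1$. These rows are nonnegative if $y\le a_i$ for all $m\le i\le n$.
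\end{corollary}

\begin{proof}
By (b) we may assume that $a_{n+1}=y$ and $b_{n+1}=x$. Then $K_{a,b}$ is the matrix \eqref{eq:long}.
\end{proof}

\section{Positivity}\label{sec:pos}

By Lemma \ref{lem:gen} and Propositions \ref{prop:unique} and \ref{prop:exist}, Theorem \ref{thm:order} is equivalent to the statement that $K_{a,b}\ge0$ if and only if $a\succcurlyeq b$. We prove the two directions separately.

\subsection{Sufficiency}

\begin{proposition}
If $a\succcurlyeq b$, then $K_{a,b}\ge0$.
\end{proposition}

\begin{proof}
We show by induction on $n$ that the rows with $\ell(\lambda)\le n$ are nonnegative, for all pairs $a\succcurlyeq b$. The case $n=0$ is trivial.

Let $y=b_1$, and let $N\le\infty$ be the first position of $y$ in $a$. Since $I_a(y,1)\le I_b(y,1)=0$, we have $a_i>y$ for all $i<N$. Call $i<N$ a \emph{record} if $a_i=\min(a_1,\ldots,a_i)$. Form a sequence $\hat a$ by putting $y$ in position $1$ and moving the entry at each record to the next record. If there is a last record, its entry goes to position $N$, or is discarded when $N=\infty$. For $N=1$ we have $\hat a=a$.

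The rows of $K_{a,\hat a}$ with $\ell(\lambda)\le n$ are nonnegative. Indeed, if $N\le n$, we reach $\hat a$ by exchanging $y$ with the records, from the last one to the first. Each exchange is Markov by Proposition \ref{prop:long}. If $N>n$, we first replace the entry at the last record in $[1,n]$ with $y$, using Corollary \ref{cor:lower}, and then proceed in the same way. This produces the first $n$ entries of $\hat a$, which is enough by (b).

Next we check that
\begin{equation}\label{eq:bump}
I_{\hat a}(x,k)=\begin{cases}I_a(x,k),&x\le y,\\ \max\{I_a(x,k),1\},&x>y.\end{cases}
\end{equation}
The subsequence of entries which are at most $y$ either does not change, or changes from the empty sequence to $(y)$. This gives the first line.

Let $x>y$. If $a$ has no entry less than $x$, then $y$ is the only such entry of $\hat a$, and \eqref{eq:bump} holds. Otherwise let $i^*$ be the first position with $a_{i^*}<x$. It is a record or equals $N$. The occurrences of $x$ before $i^*$ are records, so they stay in $[1,i^*]$. The only entry of $\hat a$ in $[1,i^*]$ which is less than $x$ is $\hat a_1=y$. Beyond $i^*$, we only replace entries less than $x$ with other such entries. This proves \eqref{eq:bump}.

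Since $I_b(x,k)\ge1$ for $x>y$, we get $\hat a\succcurlyeq b$. This relation survives the deletion of the common first entry. By (c) and the induction hypothesis, the rows of $K_{\hat a,b}$ with $\ell(\lambda)\le n$ are nonnegative. It remains to write $K_{a,b}=K_{a,\hat a}K_{\hat a,b}$.
\end{proof}

\subsection{Necessity}

We first treat a model case. For $M\ge1$ put
\[
\Sigma_M(a,b;n,r)=\sum_\nu K_{a,b}\bigl((M^n),\nu\bigr)\,\mathbf 1_{\nu_{r-1}=M}\;q^{\nu_r},
\]
where the indicator is omitted for $r=1$. If the row $K_{a,b}((M^n),\cdot)$ is nonnegative, then $\Sigma_M\ge0$.

\begin{lemma}\label{lem:model}
Let $s,p\ge0$ and $n=s+1+p$. Suppose that
\[
a=(u_1,\ldots,u_s,x,w_1,\ldots,w_p,\ldots),\qquad b=(v_1,\ldots,v_s,y,w_1,\ldots,w_p,\ldots),
\]
where $u_1\le\ldots\le u_s<x<y$, all $w_i>y$, and $v_m\le u_m$ for all $m$. Then $\Sigma_M(a,b;n,s+1)<0$ for large $M$.
\end{lemma}

\begin{proof}
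On partitions of length at most $n$ we have $K_{a,b}=K_1\cdots K_sK^*$, where $K_m$ replaces $u_m$ with $v_m$, and $K^*$ replaces $x$ with $y$. Each $K_m$ is Markov by Corollary \ref{cor:lower}. Let $\kappa$ be the random image of $(M^n)$ under $K_1\cdots K_s$, and let $\mathcal E=\{\kappa_s=M\}$. For $s=0$, $\mathcal E$ is the sure event. We claim that
\begin{equation}\label{eq:cond}
\mathrm{Prob}(\kappa_{s+1}\le M/2\mid\mathcal E)\to0\qquad\text{as }M\to\infty.
\end{equation}

This is trivial for $s=0$. For $s\ge1$, put $\theta_m=v_m/u_m$, $\theta=\theta_1\cdots\theta_s$ and $\eta=u_s/x<1$. The probability that nothing moves is $\theta^M$, so $\mathrm{Prob}(\mathcal E)\ge\theta^M$.

On $\mathcal E$ the first $s$ rows have length $M$ at all stages. So the variables \eqref{eq:rule} of stage $m$ satisfy $\sum_{i=m}^n(l_i+k_i)=M$. Each of them has a law $\varphi_\alpha$ with $\alpha\le\theta_m$, except for $l_n=0$, which contributes the factor $1$. For $l_s$ we even have $\alpha=v_m/x\le\eta\theta_m$. Since particle $s$ does not move, $l_s$ equals the displacement of particle $s+1$. Hence the values of $l_s$ over all stages add up to $M-\kappa_{s+1}$.

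By \eqref{eq:bound}, every outcome of all the variables \eqref{eq:rule} which lies in $\mathcal E$ has probability at most $(q;q)_\infty^{-2ns}\,\theta^M\eta^{M-\kappa_{s+1}}$. There are at most $(M+1)^{2ns}$ outcomes, and \eqref{eq:cond} follows.

The matrix $K^*$ keeps the first $s$ rows. Therefore $\Sigma_M=\mathbb E[\mathbf 1_{\mathcal E}F(\kappa)]$, where $F(\kappa)=\sum_\nu K^*(\kappa,\nu)q^{\nu_{s+1}}$. By (b), we may assume that the speed in position $n+1$ is $y$. By (a) and (c), the marginal of $\nu_{s+1}$ depends only on the first $s+1$ entries of the target sequence. So in computing $F$ we may replace $K^*$ with $P_n(\alpha_n)\cdots P_{s+1}(\alpha_{s+1})$, where $\alpha_i=y/a_i$.

By \eqref{eq:mom}, the matrix $P_i(\alpha)$ sends the function $q^{\lambda_i}$ to $\alpha q^{\lambda_i}+(1-\alpha)q^{\lambda_{i+1}}$, and it fixes $q^{\lambda_{i'}}$ for $i'\ne i$. Since $\kappa_{n+1}=0$, we obtain
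\[
F(\kappa)=\sum_{i=s+1}^n\alpha_i\,q^{\kappa_i}\prod_{s<i'<i}(1-\alpha_{i'})+\prod_{s<i\le n}(1-\alpha_i).
\]
Here $\alpha_{s+1}>1$, and $0<\alpha_i<1$ for $i>s+1$. So the terms with $i>s+1$ are nonpositive, and the last product is a negative constant $-\delta$. Thus $F(\kappa)\le\alpha_{s+1}q^{\kappa_{s+1}}-\delta$, and \eqref{eq:cond} completes the proof.
\end{proof}

\begin{proposition}
If $K_{a,b}\ge0$, then $a\succcurlyeq b$.
\end{proposition}

\begin{proof}
If $b_l$ is the $k$-th occurrence of its value in $b$, let $N(l)\le\infty$ be the position of the $k$-th occurrence of this value in $a$. When $N(l)$ is finite, we call $a_{N(l)}$ the \emph{partner} of $b_l$. The relation $a\succcurlyeq b$ means that for all $l$
\begin{equation}\label{eq:Cl}
\#\{i<N(l):a_i<b_l\}\le\#\{l'<l:b_{l'}<b_l\}.
\end{equation}
Suppose that \eqref{eq:Cl} fails for the first time at $l=r$. Put $y=b_r$ and $s_0=\#\{l<r:b_l<y\}$. Let $n<N(r)$ be the position of the $(s_0+1)$-st entry of $a$ which is less than $y$. Call $l<r$ \emph{matched} if $N(l)<n$.

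Every $l<r$ with $b_l\ge y$ is matched. Otherwise take the first exception $l$. Then $N(l)>n$, because $a_n<y$. The left side of \eqref{eq:Cl} counts $s_0+1$ entries less than $y$, and also the partners of all $b_{l'}$ with $l'<l$ and $y\le b_{l'}<b_l$. So it exceeds the right side, which contradicts the choice of $r$.

Delete the matched entries from $b_1,\ldots,b_{r-1}$, and delete their partners from $a_1,\ldots,a_{n-1}$. Sort what remains. The first list becomes $v_1\le\ldots\le v_s$, all less than $y$. Before the deletion both lists had $s_0$ entries less than $y$. So the second list consists of $s$ entries $u_1\le\ldots\le u_s$ less than $y$, and of some other entries $w_1,\ldots,w_p$. No $w_i$ equals $y$: since $n<N(r)$, each occurrence of $y$ before position $n$ is the partner of some $b_l$ with $l<r$. Hence all $w_i>y$.

Apply \eqref{eq:Cl} to an unmatched $l$ with $b_l=v_m$. Since $N(l)\ge n$, we get $\#\{i<n:a_i<v_m\}\le\#\{l'<r:b_{l'}<v_m\}$. Removing the matched pairs shows that at most $m-1$ of the $u_i$ are less than $v_m$. Thus $v_m\le u_m$.

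Choose $x<y$ greater than $a_n$ and all $u_i$, and let $\tilde a$ be the sequence $a$ with $a_n$ replaced by $x$. By Corollary \ref{cor:lower}, the rows of $K_{\tilde a,a}$ with $\ell(\lambda)\le n$ are nonnegative. The same then holds for $K_{\tilde a,b}=K_{\tilde a,a}K_{a,b}$. Therefore $\Sigma_M(\tilde a,b;n,r)\ge0$ for all $M$.

By (a) and (d), this sum is symmetric in $\tilde a_1,\ldots,\tilde a_n$ and in $b_1,\ldots,b_{r-1}$. By (b) and (c), it does not depend on $\tilde a_i$ for $i>n$, or on $b_l$ for $l>r$. Move the matched entries to the front of both sequences and remove them using (c). Each removal lowers $n$ and $r$ by one and preserves the sum. After sorting we are in the situation of Lemma \ref{lem:model}, a contradiction.
\end{proof}

This completes the proof of Theorem \ref{thm:order}.

\section{Continuous time and proof of the main result}\label{sec:limit}

Here we prove Theorem \ref{thm:main}. Let $a$ be nondecreasing, and put $K^\tau=K_{a,e^{-\tau}a}$. By Proposition \ref{prop:exist}(a),
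\[
K^\tau K^\sigma=K_{a,\,e^{-\tau}a}\,K_{e^{-\tau}a,\;e^{-\tau-\sigma}a}=K^{\tau+\sigma}.
\]
On partitions of length at most $N-1$ we have $K^\tau=K_1^\tau\cdots K_{N-1}^\tau$, where $K^\tau_m$ replaces $a_m$ with $e^{-\tau}a_m$. By Corollary \ref{cor:lower}, $K_m^\tau$ is the Markov map \eqref{eq:rule} with $y/x=e^{-\tau}$ and $y/a_{i+1}=e^{-\tau}a_m/a_{i+1}$. It is smooth in $\tau$ and equals the identity at $\tau=0$. So on each finite set $\{\nu\subseteq\lambda\}$ the family $K^\tau$ is a Markov semigroup. Its generator is the sum of the derivatives of the $K_m^\tau$ at $\tau=0$.

Run the rule \eqref{eq:rule} for $K_m^\tau$ from the back. As long as nothing has moved, we have $l_i=0$, and particle $i$ moves by $j\ge1$ with probability
\[
\varphi_{e^{-\tau}}(g_i-j\mid g_i)=\tau\,(q;q)_{j-1}\qbin{g_i}{j}+O(\tau^2).
\]
After the first move, which may happen at any particle $n\ge m$, the particles $n-1,\ldots,m$ follow \eqref{eq:rule} with $\tau=0$, up to an error $O(\tau)$. This is the avalanche of Definition \ref{def:L}. Hence $K^\tau=\mathbf L^a_\tau$.

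Lemma \ref{lem:gen} now gives the first identity in \eqref{eq:main}. The second follows because $\mathbf L_\tau^a$ fixes $\varnothing$. Uniqueness is part of Theorem \ref{thm:order}.

Finally, suppose that $a_1\le\ldots\le a_r$ and $a_r>a_{r+1}$. Let $s=\#\{i<r:a_i<a_r\}$. For all $c<1$ close to $1$, the number $x=ca_r$ is greater than each of $a_1,\ldots,a_s,a_{r+1}$, and it is not among $a_1,\ldots,a_{r+1}$. Then $I_a(x,1)\ge s+1$, while $I_{ca}(x,1)=s$. So $a\not\succcurlyeq ca$, and Theorem \ref{thm:order} applies.
\qed

\section{General speeds and ASEP}\label{sec:nogo}

This section proves Theorem \ref{thm:nogo}. In all three parts, $K$ is a map with the stated property, and it satisfies $K(\varnothing,\varnothing)=1$. In parts (1) and (2) this follows by setting $t=0$.

\subsection{One fast particle}

Suppose that such maps $K$ exist along a sequence $S\to\infty$. Put $S'=(1-q)S$ and $t=z/S'$ with $z\ge0$ fixed. Conditioning on the time of the first jump gives
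\[
S'\mu^a_t\bigl((1)\bigr)\to1-e^{-z},\qquad S'\mu^a_t\bigl((1,1)\bigr)\to z-1+e^{-z}.
\]
To reach any other nonempty partition, the particles $1$ and $3$ must make at least two jumps in total. This has probability $O(S^{-2})$.

Pass to a subsequence along which $K((1),(1))\to\kappa_1$ and $K((1,1),(1))\to\kappa_2$. Evaluating $\mu^a_tK=\mu^a_{ct}$ at the partition $(1)$, we get in the limit
\[
\kappa_1(1-e^{-z})+\kappa_2(z-1+e^{-z})=1-e^{-cz}\qquad\text{for all }z\ge0.
\]
This is impossible for $0<c<1$, which proves part (1).

\subsection{ASEP with step initial data}

The ASEP generator $A$ adds each addable box at rate $1$ and removes each removable box at rate $\gamma$. The vectors $V_k=\delta_\varnothing A^k$ are finitely supported, so $\mu_t=\sum_{k\le3}t^kV_k/k!+O(t^4)$ in total variation. Thus $\mu_tK=\mu_{ct}$ implies $V_kK=c^kV_k$ for $k\le3$. Up to multiples of $\delta_\varnothing$, a direct computation gives
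\begin{align*}
V_1&=\delta_{(1)},\\
V_2&=\delta_{(2)}+\delta_{(1,1)}-(3+\gamma)\delta_{(1)},\\
V_3&=\delta_{(3)}+2\delta_{(2,1)}+\delta_{(1,1,1)}-(5+2\gamma)\bigl(\delta_{(2)}+\delta_{(1,1)}\bigr)+(7+8\gamma+\gamma^2)\delta_{(1)}.
\end{align*}
Write $f(\lambda)=K(\lambda,(1))$, so that $f(\varnothing)=0$. The three identities give, in turn, $f((1))=c$,
\begin{equation}\label{eq:level2}
f((2))+f((1,1))=(3+\gamma)\,c\,(1-c),
\end{equation}
and
\[
f((3))+2f((2,1))+f((1,1,1))=c(1-c)\bigl[(5+2\gamma)(3+\gamma)-(1+c)(7+8\gamma+\gamma^2)\bigr].
\]
The left side is nonnegative. The bracket tends to $1-5\gamma$ as $c\to1$. This proves part (2).

\subsection{ASEP with all initial data}

Let $K$ be left-moving with $\mathbf T_tK=K\mathbf T_{ct}$. Then $\mu_tK=\mu_{ct}$, so \eqref{eq:level2} holds. Differentiating at $t=0$ gives $AK=cKA$. If $\nu\setminus\lambda$ is a single box, then each side of this identity has only one term in the entry $(\lambda,\nu)$, and we obtain
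\[
K(\lambda\cup\nu,\nu)=c\,K(\lambda,\lambda\cap\nu).
\]
Hence
\[
K\bigl((2,1),(2,1)\bigr)=c^3,\qquad K\bigl((2,1),(1,1)\bigr)=cf((2)),\qquad K\bigl((2,1),(2)\bigr)=cf((1,1)).
\]
These three entries of one row add up to at most $1$. By \eqref{eq:level2}, this means that $(3+\gamma)c^2\le1+c+c^2$. For any $\gamma>0$ the inequality fails when $c$ is close to $1$. This proves part (3).
\qed

\section{Extensions and open questions}\label{sec:open}

We close with the cases which our results leave open.

\subsection{Maps which are not one-sided}

For TASEP with equal speeds, exchanging particles and holes gives a second backwards process, as noted in \cite{PS22}. So one-sidedness cannot be dropped from the uniqueness statements when $q=0$. Theorem \ref{thm:nogo}(1) shows that some condition on the speeds is needed for any class of maps, but it does not identify the condition.

\begin{question}
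For which speeds is there a Markov semigroup, not necessarily one-sided, which sends $\mu^a_t$ to $\mu^a_{e^{-\tau}t}$? For $0<q<1$, is every left-moving solution of $A^aK=KA^b$ one-sided?
\end{question}

\subsection{ASEP with a small left jump rate}

Theorem \ref{thm:nogo}(3) rules out the direct analogue of \eqref{eq:main} for every $\gamma>0$. For step initial data alone we only used partitions with at most three boxes, and we have no reason to think that the constant $1/5$ is optimal.

\begin{question}
Is there $\gamma>0$ for which some Markov semigroup sends the ASEP distribution $\mu_t$ to $\mu_{e^{-\tau}t}$ for all $t,\tau\ge0$?
\end{question}

\subsection{Additional parameters}

Exchanges of neighboring parameters are also available for the $q$-Hahn TASEP and for higher spin vertex models \cite{Pet21,PS24}.

\begin{question}
Does the relation $\succcurlyeq$ govern the positivity of their products in these models?
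\end{question}

\end{document}
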